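\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\alph*)},itemsep=1pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}

\title{An elementary approach to the boundary of\\ the Baker domain of $z+e^{-z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

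\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the Baker domain of $f(z)=z+e^{-z}$ that contains the real line. Fagella and Jov\'e showed that the escaping points of $\partial U$ form curves whose closures cover $\partial U$; that uncountably many of these curves land, while uncountably many others accumulate on indecomposable continua; that escaping boundary points are inaccessible from $U$ and those with bounded orbit are accessible; and that periodic points are dense in $\partial U$. We give a short proof of all these results. It rests on the observation that the speed of escape, although discontinuous, has the intermediate value property on continua. The proof needs no Riemann map, no ergodic theory, no plane separation argument and no general theory of dynamic rays.
\end{abstract}

\section{Introduction}

Let $f\colon\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} $\mathcal F(f)$ is the largest open set on which the iterates $f^n$ form a normal family, its \emph{Julia set} is $\mathcal J(f)=\C\setminus\mathcal F(f)$, and its \emph{escaping set} $\mathcal I(f)$ consists of the points whose orbit tends to infinity. An invariant component of $\mathcal F(f)$ contained in $\mathcal I(f)$ is called a \emph{Baker domain}. Orbits inside such a domain all behave alike, but orbits on its boundary may behave very differently.

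The standard example of the so-called doubly parabolic type is provided by
\[ f(z)=z+e^{-z}, \]
which has a Baker domain $U\supset\R$, studied by Baker and Dom\'inguez \cite{BD99} and by Fagella and Henriksen \cite{FH06}. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK19} proved that almost every orbit in $\partial U$, with respect to harmonic measure, is dense in $\partial U$. They conjectured that the escaping points of $\partial U$ are inaccessible from $U$, and that accessible repelling periodic points are dense in $\partial U$.

Fagella and Jov\'e \cite{FJ23} proved both conjectures, as part of the description of $\partial U$ recalled below. Each part of their proof has its own machinery. The uniqueness of the curves of escaping points relies on the theory of dynamic rays of \cite{RRRS11}. Indecomposability comes from a theorem of Curry \cite{Cur91} and from separation arguments in the plane. Accessibility is studied through the Riemann map of $U$, its cluster sets and the associated inner function; a second route, pointed out in \cite{FJ23}, goes through the landing theorem of \cite{BR20}. The density of periodic points uses the ergodic theorem of \cite{BFJK19}.

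Later work has extended the results on periodic points, and the density of escaping points, to large classes of Fatou components \cite{JF23,Jov24}, and has shown that almost every one of the curves lands \cite{JP26}. These papers also work with inner functions and ergodic theory. Our purpose is different: we keep to the example, and show that all four theorems of \cite{FJ23} follow from first principles.

\subsection*{Statement of results}

Let $\E\coloneqq\mathcal I(f)\cap\partial U$ and $\Sigma\coloneqq\{-1,+1\}^{\{0,1,2,\dots\}}$. The \emph{itinerary} of $z\in\partial U$ is the sequence $s\in\Sigma$ of the signs of $\im f^n(z)$. The theorems are lettered as in \cite{FJ23}.

\begin{thmA}{\bf (Structure of the boundary)}
For each $s\in\Sigma$, the points of $\E$ with itinerary $s$ form an injective curve $\gamma_s\colon\R\to\partial U$, the \emph{dynamic ray} of $s$, and $\gamma_s(t)\to\infty$ as $t\to-\infty$. The rays are the path components of $\E$. The tail $\gamma_s((-\infty,t])$ is the only simple curve in $\E$ joining $\gamma_s(t)$ to $\infty$, except that, when $s$ is eventually constant, the other half of the same ray does so too. Moreover,
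\[ \partial U=\bigcup_{s\in\Sigma}\overline{\gamma_s}. \]
\end{thmA}

The second result concerns the other end of the rays. Let $L_s\subset\widehat\C$ be the set of accumulation points of $\gamma_s(t)$ as $t\to+\infty$. The ray \emph{lands} if $L_s$ is a single point.

\begin{thmB}{\bf (Landing and indecomposable continua)}
Uncountably many rays land at a point of $\C$. Uncountably many others, corresponding to a residual subset of $\Sigma$, do not land and satisfy $\infty\in L_s$. For every non-landing ray with $\infty\in L_s$, the set $L_s$ is an indecomposable continuum containing $\gamma_s$.
\end{thmB}

The last two results settle the conjectures of \cite{BFJK19}.

\begin{thmC}{\bf (Accessibility)}
No point of $\E$ is accessible from $U$. Every point of $\partial U$ whose orbit is bounded is accessible from $U$.
\end{thmC}

\begin{thmD}{\bf (Density of periodic points)}
The repelling periodic points of $f$ that lie in $\partial U$ form a dense subset of $\partial U$.
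\end{thmD}

\begin{remark*}
Our wording makes two points of \cite{FJ23} explicit. First, the uniqueness in Theorem~A is uniqueness of the ray: the line $\R+\pi i$ is a ray, and it reaches $\infty$ in both directions. Second, indecomposability is proved in \cite{FJ23} for the uncountable family of non-landing rays constructed there. All those rays satisfy $\infty\in L_s$, so Theorem~B covers them. Neither proof deals with non-landing rays for which $L_s$ is bounded.
\end{remark*}

The proofs use two tools. The first is a \emph{potential} $\tau$ that measures the speed of escape to the left. It is finite at the points of $\E$ and equal to $+\infty$ on the rest of $\overline U$. We show that it maps continua to intervals (Lemma~\ref{lem:ivt}). The uniqueness of the curves, the accumulation of a ray on itself, indecomposability and inaccessibility each follow from this in a few lines. The second tool is a normal families argument (Lemma~\ref{lem:shrink}), which takes care of the non-escaping points and replaces the metric estimates along their orbits.

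Several ingredients are borrowed. From \cite{FJ23} we keep the coding by two inverse branches, the model map $t-e^{-t}$, an invariant half-strip, the bound on orbits with bounded itinerary, and the final fixed point step of Theorem~D. Constructing rays by pulling back, and parametrizing them by a potential, is standard for exponential maps \cite{DG87,SZ03}, and ordering points by their speed of escape is central to \cite{RRRS11}. Our Baire argument for non-landing rays recasts the inductive construction of \cite{DJ02,Rem07,FJ23}. Lemma~\ref{lem:shrink} is a version of the classical shrinking lemma (see e.g.\ \cite{LM97}), and the access curves in Theorem~C are branches of a geometric coding tree \cite{PZ94,BK07}. What appears to be new is Lemma~\ref{lem:ivt} and the use made of it.

\vspace{0.2cm}
{\bf Structure of the paper.} Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:basic} contains the estimates on $f$, its inverse branches and the shrinking lemma. In Section~\ref{sec:A} we introduce the potential, construct the rays and prove Theorem~A. Theorems~B, C and~D are proved in Sections~\ref{sec:B}, \ref{sec:C} and~\ref{sec:D}.

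\vspace{0.2cm}
{\bf Notation.} We write $\widehat\C$ for the Riemann sphere and $S\coloneqq\{|\im z|\le\pi\}$. Closures and boundaries are taken in $\C$ unless otherwise stated. The orbit of a point $z=x+iy$ is written $z_n=x_n+iy_n\coloneqq f^n(z)$. The space $\Sigma$ carries the product topology, which makes it a Cantor set, and $\sigma$ is the shift on $\Sigma$.

\section{Preliminaries}\label{sec:prelim}

The only facts about $U$ that we quote are those which identify it \cite[Thm.~5.1]{BD99}, \cite[Example~3]{FH06}: it is a component of $\mathcal F(f)$, and
\begin{equation}\label{eq:U}
\R\subset U\subset S,\qquad f(U)\subset U,\qquad \re f^n(z)\to+\infty\ \text{ for all } z\in U.
\end{equation}
(The map $w=e^{-z}$ semiconjugates $f$ to $we^{-w}$. The domain $U$ is a lift of the immediate basin of the parabolic point $0$, which contains $(0,\infty)$ and misses $(-\infty,0]$.) Since $\partial U\subset\mathcal J(f)$, we also have $f(\partial U)\subset\partial U$. Beyond this we use only textbook results, namely the theorems of Montel, Hurwitz, Schwarz--Pick and Baire.

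A point $z\in\partial U$ is \emph{accessible} from $U$ if there is a path $\alpha\colon[0,1]\to\C$ with $\alpha([0,1))\subset U$ and $\alpha(1)=z$. A \emph{continuum} is a non-empty compact connected subset of $\widehat\C$. It is \emph{indecomposable} if it is not the union of two proper subcontinua.

\section{Basic properties of $f$ in the strip}\label{sec:basic}

\subsection*{Action of $f$}

In real coordinates,
\[ x_1=x+e^{-x}\cos y,\qquad y_1=y-e^{-x}\sin y. \]
Note that $f(z)\to\infty$ when $z\to\infty$ within a horizontal strip. The map $F(t)\coloneqq t-e^{-t}$ is an increasing homeomorphism of $\R$ with $F(t)<t$. Hence $F^n(t)\searrow-\infty$ for every $t$, and $a_n\coloneqq F^{-n}(0)\nearrow+\infty$. It is related to $f$ by
\begin{equation}\label{eq:F}
f(t\pm\pi i)=F(t)\pm\pi i\quad(t\in\R),\qquad\qquad \re f(z)\ge F(\re z)\quad(z\in\C).
\end{equation}

\begin{lemma}{\bf (Elementary estimates)}\label{lem:est}
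Let $V\coloneqq\{x+iy: x>-\log2,\ |y|<\pi/2\}$.
\begin{enumerate}
\item $f(\R)=[1,\infty)\subset V$ and $f(V)\subset V\subset U$.
\item $|f'|\ge1$ on $S\setminus V$, and $|f'|\ge2$ on $\{x\le-2\}$.
\item If $y$ and $y_1$ have opposite signs, then $x<0$.
\item If $z,z_1\in S$ and $x\le-3$, then either $x_1>-x$ or $x_1+1\le F(x+1)$. In both cases $|x_1|>|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\ne0$ we have $y_1/y=1-e^{-x}(\sin y)/y$. This gives (c), and shows that $|y_1|\le|y|$ in $V$. As $x_1>x$ in $V$, the set $V$ is invariant. By Montel's theorem it lies in $\mathcal F(f)$, and hence in $U$. This proves (a). For (b), use $f'(z)=1-e^{-z}$: in $S\setminus V$ either $|e^{-z}|\ge2$ or $\re e^{-z}\le0$, and $|e^{-z}|>3$ if $x\le-2$.

In (d) we have $e^{-x}=|z_1-z|\le|x_1-x|+2\pi$. Since $x\le-3$, it follows that
\[ x_1\ge x+e^{-x}-2\pi>-x\qquad\text{or}\qquad x_1\le x-e^{-x}+2\pi\le x-e^{-x-1}=F(x+1)-1. \qedhere\]
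\end{proof}

\subsection*{Inverse branches and itineraries}

Let $\Omega\coloneqq\{|\im z|<2\pi\}\setminus[1,\infty)$, so that $\partial U\subset S\setminus V\subset\Omega$.

\begin{lemma}{\bf (Inverse branches)}\label{lem:inv}
Every $\zeta\in\Omega$ has exactly one preimage $\phi_{\pm1}(\zeta)$ in the strip $\{0<\pm\im z<2\pi\}$. The maps $\phi_{\pm1}\colon\Omega\to\Omega$ are holomorphic, and send each of the sets $S\setminus V$, $U\cap\Omega$ and $\partial U$ into itself. The set $U\cap\Omega$ is connected.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $H\coloneqq\{0<\im z<2\pi\}$. The set $f(\partial H)=[1,\infty)+\{0,2\pi i\}$ misses $\Omega$, we have $f(z)\to\infty$ as $z\to\infty$ in $H$, and $f'\neq0$ in $H$. Thus $f\colon H\cap f^{-1}(\Omega)\to\Omega$ is a proper local homeomorphism, that is, a finite covering. In $H$, the number
\[ y_1-\pi=(y-\pi)+e^{-x}\sin(y-\pi) \]
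has the sign of $y-\pi$. So by \eqref{eq:F} the point $\pi i$ has a single preimage in $H$, and the covering has degree one. The same sign rule gives $\phi_{+1}(S\cap\Omega)\subset S$. Since $f(V)\subset V$, the set $S\setminus V$ is sent into itself.

A path in $U$ from a point of $U\cap\Omega$ to $1$ meets the connected set $V\setminus[1,\infty)$ before it meets $[1,\infty)$. Hence $U\cap\Omega$ is connected. Its image under $\phi_{+1}$ is a connected subset of $\mathcal F(f)$ containing $\phi_{+1}(f(i))=i\in V$, so it lies in $U$. By continuity $\phi_{+1}(\partial U)\subset\overline U$, and this set misses $U$ because $f(U)\subset U$.
\end{proof}

For $s\in\Sigma$ let $X_s$ be the set of points of $\partial U$ with itinerary $s$, and put
\[ \Phi_{s,n}\coloneqq\phi_{s_0}\circ\dots\circ\phi_{s_{n-1}}\colon\Omega\to\Omega,\qquad\Phi_{s,0}\coloneqq\mathrm{id}. \]
The functions $\im f^n$ are continuous and have no zeros on $\partial U$. So each $X_s$ is closed, and every connected subset of $\partial U$ lies in a single $X_s$. For $z\in X_s$ we have $z=\Phi_{s,n}(z_n)$. Moreover, Lemma~\ref{lem:est}(c) and \eqref{eq:F} give
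\begin{equation}\label{eq:switch}
x_n<a_{m-n}\qquad\text{whenever } z\in X_s,\ n\le m \text{ and } s_m\ne s_{m+1}.
\end{equation}

\begin{lemma}{\bf (Shrinking)}\label{lem:shrink}
Let $z\in X_s$, and let $n_k\to\infty$ be such that $(z_{n_k})_k$ is bounded. Then $\Phi_{s,n_k}\to z$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
The maps $\Phi_{s,n}$ take values in a strip, so they form a normal family. We may therefore assume that $\Phi_{s,n_k}\to\Phi$ and $z_{n_k}\to\zeta\in\partial U$, and we must show that $\Phi\equiv z$. Certainly $\Phi(\zeta)=z$. Let $D\subset\Omega$ be a disk around $\zeta$. If $\Phi$ is not constant, then $\Phi(D)$ is a neighbourhood of $z$, so it contains a point $w\in U$. By Hurwitz's theorem $w\in\Phi_{s,n_k}(D)$ for all large $k$. Hence $f^{n_k}(w)\in D$, contrary to \eqref{eq:U}.
\end{proof}

\section{The potential and the rays: Proof of Theorem A}\label{sec:A}

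We first measure the speed of escape by comparison with $F$. We then show that each finite speed is attained exactly once for each itinerary, and that no speed can be skipped on a continuum.

\begin{defi}{\bf (Potential)}
For $z\in\overline U$ let $\tau_n(z)\coloneqq F^{-n}(\re f^n(z))$. By \eqref{eq:F}, we have $\tau_0\le\tau_1\le\cdots$. The \emph{potential} of $z$ is $\tau(z)\coloneqq\lim_n\tau_n(z)\in(-\infty,+\infty]$.
\end{defi}

\begin{lemma}{\bf (Points of finite potential)}\label{lem:finite}
A point $z\in\overline U$ has finite potential if and only if $z\in\E$.
\end{lemma}

\begin{proof}
If $\tau(z)<\infty$, then $x_n\le F^n(\tau(z))\to-\infty$. So $z$ escapes, and $z\notin U$ by \eqref{eq:U}.

Conversely, let $z\in\E$, and choose $m$ with $|x_n|\ge3$ for all $n\ge m$. Suppose that $x_n\ge3$ for some $n\ge m$. As $z_n\in S\setminus V$, we have $\cos y_n\le0$. So $x_n-1\le x_{n+1}\le x_n$, and hence $3\le x_{n+1}\le x_n$. By induction the orbit is bounded, which is absurd. Thus $x_n\le-3$ for all $n\ge m$, and Lemma~\ref{lem:est}(d) gives $x_{n+1}+1\le F(x_n+1)$ for these $n$. Hence $x_n\le F^{n-m}(x_m+1)$, and so $\tau(z)\le F^{-m}(x_m+1)$.
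\end{proof}

\begin{prop}{\bf (Dynamic rays)}\label{prop:rays}
There is a continuous map $\Sigma\times\R\to\partial U$, $(s,t)\mapsto\gamma_s(t)$, with the following properties.
\begin{enumerate}
\item $f(\gamma_s(t))=\gamma_{\sigma s}(F(t))$.
\item $\gamma_s(t)$ is the unique point of $X_s$ with potential $t$.
\item Let $F^N(T)\le-2$ and $n\ge N$. If $z\in\overline U$ and $\tau_n(z)=t\le T$, then $|z-\gamma_s(t)|\le4\pi\,2^{N-n}$ for some $s\in\Sigma$. If $z\in\partial U$, one may take for $s$ the itinerary of $z$.
\item If $s$ is eventually constant, then $\gamma_s(t)\to\infty$ as $t\to+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The points $p_n(s,t)\coloneqq\Phi_{s,n}(F^n(t)+s_n\pi i)$ depend continuously on $(s,t)$. Fix $T$ and $N\ge 0$ with $F^N(T)\le-2$. For $t\le T$ and $n\ge N$, consider the arc
\[ J_n=J_n(s,t)\coloneqq\Phi_{s,n}\big(\{F^n(t)+iy:|y|\le\pi\}\big). \]
If $z\in J_n$, then $z_0,\dots,z_n\in S\setminus V$ by Lemma~\ref{lem:inv}, and $x_k\le F^k(t)\le-2$ for $N\le k\le n$ by \eqref{eq:F}. So $|(f^n)'(z)|\ge2^{n-N}$ by Lemma~\ref{lem:est}(b), and $J_n$ has length at most $2\pi\,2^{N-n}$.

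Clearly $p_n\in J_n$. Also $p_n\in J_{n+1}$, because \eqref{eq:F} gives
\begin{equation}\label{eq:chain}
p_n(s,t)=\Phi_{s,n+1}(F^{n+1}(t)+s_n\pi i).
\end{equation}
Thus the arcs $J_n$ form a chain with geometrically decreasing lengths. It follows that $p_n(s,t)$ converges, uniformly on $\Sigma\times(-\infty,T]$, to a continuous limit $\gamma_s(t)$, and that
\begin{equation}\label{eq:close}
|z-\gamma_s(t)|\le4\pi\,2^{N-n}\qquad\text{for all } z\in J_n(s,t).
\end{equation}
As $T$ is arbitrary, $\gamma_s(t)$ is defined for all $t\in\R$. Property (a) follows from $f(p_{n+1}(s,t))=p_n(\sigma s,F(t))$.

The arc $J_n$ contains $\Phi_{s,n}(F^n(t))\in U$, so $\gamma_s(t)\in\overline U$. Taking $T=-2$ and $N=n=0$ in \eqref{eq:close}, we get $|\gamma_s(t)-t|\le4\pi$ for $t\le-2$. By (a), for every $t\in\R$,
\[ \re f^n(\gamma_s(t))=F^n(t)+O(1)\qquad(n\to\infty). \]
The derivative of $F^{-1}$ lies in $(0,1)$ and tends to $0$ at $-\infty$, so $\tau(\gamma_s(t))=t$. In particular $\gamma_s(t)\in\partial U$, by Lemma~\ref{lem:finite}. Since $s_0\im p_n>0$, the itinerary of $\gamma_s(t)$ begins with $s_0$, and by (a) it equals $s$.

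Let $z$ be as in (c). Then $x_n=F^n(t)\le-2$, so $z_n\in S\setminus V$. As $f(\R\cup V)\subset V$, none of $z_0,\dots,z_{n-1}$ lies in $\R\cup V$. Hence $z\in J_n(s,t)$ for every $s$ that begins with the signs of $y_0,\dots,y_{n-1}$, and (c) follows from \eqref{eq:close}. If now $z\in X_s$ has potential $T$, then (c) gives $z=\lim_n\gamma_s(\tau_n(z))=\gamma_s(T)$. This completes (b).

Finally, if $s_n=s_m$ for all $n\ge m$, then $p_n=p_m$ for all $n\geq m$, by \eqref{eq:chain}. So $f^m(\gamma_s(t))=F^m(t)+s_m\pi i\to\infty$ as $t\to+\infty$. This implies (d), since $f^m$ is bounded on bounded sets.
\end{proof}

We come to the key lemma. Put $\widehat X_s\coloneqq X_s\cup\{\infty\}$, a compact subset of $\widehat\C$, and set $\tau_n(\infty)=\tau(\infty)\coloneqq-\infty$.

\begin{lemma}{\bf (Intermediate values)}\label{lem:ivt}
Let $Y$ be a continuum contained either in $\overline U$, or in $\widehat X_s$ for a sequence $s$ that is not eventually constant. Then $\tau(Y)$ is an interval of $[-\infty,+\infty]$.
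\end{lemma}

\begin{proof}
Each $\tau_n$ is continuous on $Y$. This needs checking only at $\infty$, in the second case. As $z\to\infty$ in $X_s$ we have $z_n\to\infty$ in $S$, while $x_n$ is bounded above by \eqref{eq:switch}. So indeed $x_n\to-\infty$.

Let $a,b\in Y$ and $\tau(a)<t<\tau(b)$. For all large $n$ we have $\tau_n(a)<t<\tau_n(b)$, so there is $c_n\in Y$ with $\tau_n(c_n)=t$. By Proposition~\ref{prop:rays}(c), the distance from $c_n$ to the compact set $\{\gamma_u(t):u\in\Sigma\}$ tends to zero. Hence $Y$ meets this set, all of whose points have potential $t$.
\end{proof}

It remains to locate the non-escaping points. For this we use the compact set
\[ K\coloneqq\{\gamma_u(t):u\in\Sigma,\ 0\le t\le a_1\}\subset\partial U. \]

\begin{lemma}{\bf (Non-escaping points)}\label{lem:nonesc}
If $z\in X_s$ does not escape, then $z\in L_s$. If its orbit is bounded, then $\gamma_s$ lands at $z$.
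\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rays}(a), we have $\gamma_s([a_n,a_{n+1}])\subset\Phi_{s,n}(K)$. By Lemma~\ref{lem:shrink}, these sets shrink to $z$ along a subsequence, and along the whole sequence if the orbit is bounded.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:finite} and Proposition~\ref{prop:rays}(b), the curve $\gamma_s$ is a bijection from $\R$ onto $X_s\cap\E$, with inverse $\tau$. It tends to $\infty$ as $t\to-\infty$, because $\re\gamma_s(t)=\tau_0(\gamma_s(t))\le t$. Lemma~\ref{lem:nonesc} gives $X_s=\overline{\gamma_s}$, and these sets cover $\partial U$. A path in $\E$ lies in a single $X_s$, so the rays are the path components of $\E$.

Let $\alpha\colon[0,\infty)\to\E$ be a simple curve from $\gamma_s(t)$ to $\infty$. Then $\alpha=\gamma_s\circ\theta$, where $\theta\coloneqq\tau\circ\alpha$. We claim that $\theta$ is continuous. Given $r\ge0$ and $\varepsilon>0$, choose a compact interval $I$, which is a neighbourhood of $r$ in $[0,\infty)$, so small that $\alpha(I)$ omits the two points $\gamma_s(\theta(r)\pm\varepsilon)$. By Lemma~\ref{lem:ivt}, $\theta(I)$ is an interval. It contains $\theta(r)$ and omits $\theta(r)\pm\varepsilon$, which proves the claim.

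Being continuous and injective, $\theta$ is monotone, and it is unbounded since $\alpha$ tends to $\infty$. So $\alpha$ parametrizes either $\gamma_s((-\infty,t])$ or $\gamma_s([t,\infty))$. The latter curve does tend to $\infty$ when $s$ is eventually constant, by Proposition~\ref{prop:rays}(d). For any other $s$ it does not. Otherwise $\gamma_s([t,\infty))\cup\{\infty\}$ would be a continuum in $\widehat X_s$ whose set of potentials, $\{-\infty\}\cup[t,\infty)$, is not an interval.
\end{proof}

\section{The ends of the rays: Proof of Theorem B}\label{sec:B}

We treat the landing rays first, and then the rays that accumulate at infinity.

\begin{prop}{\bf (Bounded itineraries)}\label{prop:land}
If $s$ contains no more than $N$ equal symbols in a row, for some $N$, then $\gamma_s$ lands at a point of $\C$.
\end{prop}

\begin{proof}
Choose $R\ge\max(3,a_N)$ with $K\subset\{|\re z|\le R\}$. By \eqref{eq:switch}, every $z\in X_s$ satisfies $x_k\le R$ for all $k$. Take $z=\gamma_s(a_n)$. Then $z_n\in K$, so $|x_n|\le R$. By Lemma~\ref{lem:est}(d), $x_k<-R$ would imply $|x_{k+1}|>R$. Downward induction therefore gives $|x_k|\le R$ for $0\le k\le n$. Hence the sequence $(\gamma_s(a_n))_n$ has a limit point in $X_s$, and the orbit of this point is bounded. Now apply Lemma~\ref{lem:nonesc}.
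\end{proof}

Let $\mathcal G$ be the set of sequences $s\in\Sigma$ that are not eventually constant and satisfy $\infty\in L_s$.

\begin{prop}{\bf (Indecomposable continua)}\label{prop:indec}
The set $\mathcal G$ is residual in $\Sigma$. For every $s\in\mathcal G$, the set $L_s$ is an indecomposable continuum containing $\gamma_s$.
\end{prop}

\begin{proof}
For $k\ge1$, the set $\{s:|\gamma_s(t)|>k\text{ for some }t>k\}$ is open, by continuity. It is dense, since it contains the eventually constant sequences by Proposition~\ref{prop:rays}(d). The intersection of these sets is $\{s:\infty\in L_s\}$, and $\mathcal G$ is obtained from it by removing countably many points. So $\mathcal G$ is residual.

Let $s\in\mathcal G$, and let $Y_r\subset\widehat X_s$ be the closure of $\gamma_s([r,\infty))$ in $\widehat\C$. Then $L_s=\bigcap_rY_r$ is a nested intersection of continua, hence a continuum. Each $Y_r$ contains $\infty$, of potential $-\infty$, as well as points of arbitrarily large potential. By Lemma~\ref{lem:ivt} it contains a point of each real potential $t$, and this point can only be $\gamma_s(t)$. Thus $\gamma_s\subset L_s$.

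Suppose that $L_s=P\cup Q$, where $P$ and $Q$ are continua. One of them, say $P$, contains $\gamma_s(t_k)$ for a sequence $t_k\to+\infty$. By Lemma~\ref{lem:ivt} again, $P\supset\gamma_s([t_1,\infty))$. As $P$ is closed, $P\supset Y_{t_1}\supset L_s$. So $L_s$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition~\ref{prop:land} applies to the uncountably many concatenations of the blocks $(+1,-1)$ and $(+1,+1,-1)$. By Propositions~\ref{prop:rays}(d) and~\ref{prop:indec}, the non-landing rays with $\infty\in L_s$ are exactly those with $s\in\mathcal G$. A residual subset of $\Sigma$ is uncountable, so Proposition~\ref{prop:indec} gives the remaining assertions.
\end{proof}

\section{Accessible boundary points: Proof of Theorem C}\label{sec:C}

The first half of the theorem comes from the intermediate value property, and the second half from the shrinking lemma.

\begin{proof}[Proof of Theorem C]
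Suppose that a path $\alpha$ has $\alpha([0,1))\subset U$ and $\alpha(1)\in\E$. By Lemma~\ref{lem:finite}, the potential takes exactly two values on the continuum $\alpha([0,1])\subset\overline U$, namely $+\infty$ and one finite value. This contradicts Lemma~\ref{lem:ivt}.

Now let $z\in X_s$ have a bounded orbit. By Lemma~\ref{lem:inv}, there are paths $\beta_{\pm1}$ in $U\cap\Omega$ from $0$ to $\phi_{\pm1}(0)$. The path $\Phi_{s,n}(\beta_{s_n})$ lies in $U$ and joins $\Phi_{s,n}(0)$ to $\Phi_{s,n+1}(0)$. By Lemma~\ref{lem:shrink}, these paths converge uniformly to $z$. Their concatenation is a curve in $U$ that tends to $z$.
\end{proof}

\section{Periodic boundary points: Proof of Theorem D}\label{sec:D}

The branches $\Phi_{s,n}$ are defined on all of $\Omega$. So we do not need a dense orbit, nor even a recurrent one: any non-escaping orbit can be closed up.

\begin{proof}[Proof of Theorem D]
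We first show that non-escaping points are dense in $\partial U$. For $T\in\mathbb N$, the set $E_T\coloneqq\{z\in\partial U:\tau(z)\le T\}$ is closed, since $\tau=\sup_n\tau_n$. Any point $\gamma_s(t)\in E_T$ is a limit of points $\gamma_u(t)$ with $u\in\mathcal G$, because $\mathcal G$ is dense. Each of these lies in $L_u$ by Proposition~\ref{prop:indec}, so it is a limit of points $\gamma_u(t')$ with $t'>T$. Hence $E_T$ is nowhere dense in $\partial U$. By Baire's theorem, the complement of $\E=\bigcup_TE_T$ is dense in $\partial U$.

Now let $z\in X_s$ be non-escaping, and let $D$ be any disk centred at $z$ with $\overline D\subset\Omega$. By Lemma~\ref{lem:shrink}, there is $n\ge1$ such that $\Phi\coloneqq\Phi_{s,n}$ maps $\overline D$ into $D$. By the Schwarz--Pick lemma, $\Phi$ has an attracting fixed point $p\in D$, and $\Phi^k(z)\to p$. Since $\Phi(\partial U)\subset\partial U$, we have $p\in\partial U$. Since $f^n\circ\Phi=\mathrm{id}$, the point $p$ is a repelling periodic point of $f$.
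\end{proof}

By Theorem~C, all these periodic points are accessible from $U$.

\end{document}
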